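# Polarized Parton Distributions at Small $x$: Convergence of the Proton Spin Sum Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark and gluon contributions to the proton spin are integrals of helicity distributions down to $x=0$. At fixed coupling, double-logarithmic evolution makes these integrals diverge unless $\alpha_s<0.156$. A recent calculation with gluon saturation raises this limit only to about $0.21$. We study the large-$N_c$ helicity evolution equations with both saturation and a running coupling. We prove that $\Delta\Sigma$, $\Delta G$ and $g_1$ then grow more slowly than any power of $1/x$, so the spin integrals converge for any strength of the coupling. For a sharp saturation front and positive initial conditions we prove that $\ln|g_1|=c_1Y^{3/4}-c_2Y^{7/12}+O(Y^{1/2})$, where $Y=\ln(1/x)$ and both constants are given in closed form. This determines how fast the spin carried by unmeasured small-$x$ partons falls off.

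## Introduction

A central aim of spin physics is to divide the spin of the proton among quark helicity, gluon helicity and orbital motion:

$$\tfrac12=\tfrac12\langle\Delta\Sigma\rangle+\langle\Delta G\rangle+L_z,\qquad \langle f\rangle=\int_0^1f(x,Q^2)\,dx. \tag{1}$$

Ramsey$^{1}$ extracted these terms from the first moments of $g_1$ measured at CERN, SLAC and DESY. He found a quark contribution between $1/4$ and $1/2$ and a small anomaly term, and left the sign of $L_z$ open. Global fits have since greatly improved the distributions in the measured range.$^{2}$ Every extraction of the full moments assumes that the integrals converge at $x=0$, where there are no data.

Resummation of $\alpha_s\ln^2(1/x)$ puts this assumption in doubt. It was first carried out by Bartels, Ermolaev and Ryskin,$^{3}$ and later in terms of polarized dipoles.$^{4,5}$ At large $N_c$ and fixed coupling, the exact solution of the dipole equations by Borden and Kovchegov$^{6}$ gives

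$$g_1\sim x^{-\kappa\sqrt a},\qquad a=\frac{\alpha_sN_c}{2\pi},\qquad \kappa=3.66074.$$

The moments then diverge for $\alpha_s>0.156$.

Two remedies have been studied. A running coupling lowers the power to a value that depends on the infrared cutoff, and which is found numerically to be below one.$^{7,8}$ Saturation has long been expected to slow the growth,$^{4,9}$ as it does for the unpolarized Reggeon.$^{10}$ The closest work to ours is that of Roa,$^{11}$ who derived the double-logarithmic equations with saturation and studied them at fixed coupling. For $Q_s^2\propto x^{-0.25}$ he found that $\langle\Delta\Sigma\rangle$ converges only when $\alpha_s$ is below about $0.21$.

We show that the two effects together remove the power growth altogether. The main steps are:

- prove convergence for a general saturating $S$-matrix, using an energy estimate;
- reduce the running-coupling equations for unsaturated dipoles exactly to ordinary differential equations;
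- bound the solution from above and below as the saturation front moves;
- show that saturated dipoles can neither outgrow nor cancel the others.

The results are theorems about the evolution equations. We do not refit data or give new numerical values for the moments.

## Theoretical Background

### Polarized Dipoles

Let $\Lambda=\Lambda_{\rm QCD}$. A dipole of size $x_{10}$ with a neighbor of size $x_{21}\le x_{10}$, at squared energy $zs$, is described by

$$\rho=\ln\frac1{x_{10}^2\Lambda^2},\qquad \sigma=\ln\frac1{x_{21}^2\Lambda^2},\qquad \eta=\ln\frac{zs}{\Lambda^2},\qquad Y=\eta-\sigma .$$

An infrared cutoff imposes $\rho\ge\rho_0>0$. The neighbor amplitudes are $\Gamma(\rho,\sigma,Y)$ and $\Gamma_2(\rho,\sigma,Y)$. Their values at $\sigma=\rho$ are the dipole amplitudes $G(\rho,Y)$ and $G_2(\rho,Y)$. For fixed $\rho$ define

$$I[f](\sigma,Y)=\int_0^YdY'\int_\rho^{\sigma+Y-Y'}d\sigma'\,f(\sigma',Y').$$

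We use the equations of Ref. 5 with the unpolarized $S$-matrix kept, as given in Eq. (28) of Ref. 11. The coupling runs with the daughter dipole size, as in Refs. 8 and 9. The equations are

$$
\begin{aligned}
\Gamma&=G^{(0)}(\rho,\eta)+I\big[a\{(2S-1)\Gamma+2S\,\Gamma_2+S_\rho(3G+2G_2)\}\big],\\
\Gamma_2&=G_2^{(0)}(\rho,\eta)+B(\rho,Y)+I\big[a(S-1)\Gamma_2\big],\\
B&=2\int_0^YdY'\int_{\rho_0}^{\rho}d\sigma'\,a\,S\,(G+2G_2).
\end{aligned}\tag{2}
$$

Under the integrals, $a=a(\sigma')$, $S=S(\sigma',\eta')$ and $S_\rho=S(\rho,\eta')$, with $\eta'=\sigma'+Y'$. The amplitudes $G,G_2$ are taken at $(\sigma',Y')$, and $\Gamma,\Gamma_2$ at $(\rho,\sigma',Y')$.

We assume throughout that the inhomogeneous terms $G^{(0)},G_2^{(0)}$ are bounded by a polynomial in $\eta$. The system is of Volterra type, so iteration converges to a unique locally bounded solution.

With $Y=\ln(1/x)$ and $L=\ln(Q^2/\Lambda^2)$, the distributions are$^{5,8}$

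$$
\Delta\Sigma=-\frac{N_cN_f}{2\pi^3}\int_0^YdY'\int_{\rho_0}^{L+Y-Y'}\!d\rho\,(G+2G_2)(\rho,Y'),\qquad
\Delta G=\frac{2N_c}{\alpha_s(Q^2)\pi^2}\,G_2(L,Y),\tag{3}
$$

and $g_1=\Delta\Sigma\sum_fe_f^2/(2N_f)$.

**Theorem 1.** *Let $a(\rho)$ be positive and nonincreasing, with $a\to0$ as $\rho\to\infty$. Let $0\le S\le1$, with $S(\rho,\eta)\to0$ as $\eta\to\infty$ uniformly on bounded intervals of $\rho$. Then for fixed $Q^2$ and every $\epsilon>0$,*

$$|\Delta\Sigma|+|\Delta G|+|g_1|=O(x^{-\epsilon}).$$

For the precise growth we take the one-loop coupling and a sharp front at $R(Y)=\ln(Q_s^2/\Lambda^2)$:

$$
a(\rho)=\frac b\rho,\quad b=\frac{6N_c}{11N_c-2N_f},\qquad
S(\rho,\eta)=\begin{cases}1,&\rho\ge R(\eta-\rho),\\0,&\text{otherwise}.\end{cases}\tag{4}
$$

Here $R\ge\rho_0$ is nondecreasing and Lipschitz. For large $Y$ we assume that it is continuously differentiable, with

$$R=\sqrt{4vbY}+O(Y^{1/4}),\qquad c\le RR'\le C.\tag{5}$$

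This is the behavior found for running-coupling Balitsky–Kovchegov evolution,$^{12,13}$ where $v=4.88$ and the first correction is $O(Y^{1/6})$. The letters $c,C$ denote positive constants that may change from line to line.

Let $\kappa$ be the largest root of $\kappa^2=16\sqrt{1-4/\kappa^2}$, which is the constant of Ref. 6. Let $-\zeta=-2.33811$ be the first zero of the Airy function. Define

$$
\chi=\frac{64(\kappa^2-6)}{\kappa^4},\qquad
c_1=\frac{4\kappa}3\Big(\frac b{4v}\Big)^{1/4},\qquad
c_2=\frac{6\kappa\zeta}{7\,\chi^{1/3}(4v)^{5/12}\,b^{1/4}}.\tag{6}
$$

**Theorem 2.** *Assume (4) and (5), fix $Q^2$, and let $Y\to\infty$.*

*(i) For all inhomogeneous terms, $\ln|\Delta G|\le O(Y^{1/4})$ and*

$$\ln|\Delta\Sigma|\le c_1Y^{3/4}-c_2Y^{7/12}+O(Y^{1/2}).\tag{7}$$

*(ii) Suppose that $G^{(0)},G_2^{(0)}\ge0$, and that both exceed a positive constant for all large $\rho$. Then $\Delta\Sigma<0$ at small $x$, and (7) is an equality.*

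*The statements about $\Delta\Sigma$ also hold for $g_1$.*

The Born-level inhomogeneous terms$^{5}$ satisfy the condition in (ii) at large $N_c$.

### Virtual Corrections and Convergence

Fix $\rho$ and put $t=\eta+Y=\sigma+2Y$. Then $\partial_\eta\partial_Y=\partial_t^2-\partial_\sigma^2$, where $\partial_Y$ is taken at fixed $\eta$. A solution of $U=I[VU+f]$ therefore satisfies

$$U_{tt}-U_{\sigma\sigma}=VU+f\qquad(\rho\le\sigma\le t).$$

It also satisfies $U_t=U_\sigma$ at $\sigma=\rho$, and $U=U_t+U_\sigma=0$ at $\sigma=t$.

We apply the standard energy method. For a weight $w(\sigma)>0$ and a function $M\ge0$, let

$$E(t)=\int_\rho^tw\,(U_t^2+U_\sigma^2+MU^2)\,d\sigma .$$

After integration by parts, the boundary terms are $-2wU_t^2$ at $\sigma=\rho$ and zero at $\sigma=t$. Hence

$$E'\le\int_\rho^t\Big\{2wU_t\big[(V+M)U+f\big]-2w'U_tU_\sigma+wM_tU^2\Big\}\,d\sigma.\tag{8}$$

For locally bounded $V$ and $f$, the function $U$ is locally Lipschitz and (8) holds in integrated form.

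**Proof of Theorem 1.** Take $V=-a$, $M=a+\mu^2$ and $w=e^{-2\mu|\sigma-\sigma_0|}$. Then (8) gives

$$(\sqrt E)'\le\tfrac32\mu\sqrt E+\mu^{-1/2}\sup_\sigma|f| .$$

Integrating $\partial_\sigma(wU^2)$ from $\sigma_0$ to $t$ gives $U(\sigma_0)^2\le3E/\mu$. With $\mu=\epsilon/3$ we obtain, uniformly in $\rho$,

$$|f|\le Ae^{\epsilon t}\quad\Longrightarrow\quad|U|\le C\epsilon^{-2}Ae^{\epsilon t}.\tag{9}$$

Each of the first two equations in (2) has the form $X=X_0+I[-aX+f]$. Here $X_0$ is $G^{(0)}$ or $G_2^{(0)}+B$, and $f$ collects the real emissions.

Every term in $f$ and in $B$ contains either $a(\sigma')S(\sigma',\eta')$ or $a(\sigma')S(\rho,\eta')\le a(\rho)S(\rho,\eta')$. For large $\rho$ the coupling is small, and for bounded $\rho$ the $S$-matrix is eventually small. Since $t\le2\eta$, for any $\delta>0$ these factors are below $\delta$ once $t$ exceeds some $T_\delta$. The amplitudes are bounded for $t\le T_\delta$.

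Let $N(T)=\sup_{t\le T}e^{-\epsilon t}(|\Gamma|+|\Gamma_2|)$, with the supremum over all $\rho$. For $t\le T$,

$$|f|+|X_0|\le\big[C_{\delta,\epsilon}+C_\epsilon\,\delta\,N(T)\big]e^{\epsilon t}.$$

Apply (9) to $U=X-X_0$, whose source is $f-aX_0$. This gives

$$N(T)\le C'_{\delta,\epsilon}+C'_\epsilon\,\delta\,N(T),$$

with $C'_\epsilon$ independent of $\delta$ and $T$. The choice $\delta=1/(2C'_\epsilon)$ bounds $N(T)$ uniformly in $T$. Only points with $t\le2Y+L$ enter (3), and $\epsilon$ is arbitrary. ∎

From here on we assume (4) and (5).

### Stationary Solutions

Call a dipole unsaturated if $\rho\ge R(Y)$. Its amplitudes $G,G_2$ depend only on other unsaturated dipoles, because $S$ cuts off $B$ at the front. In all the contributing $I$ integrals, $S=S_\rho=1$. These amplitudes therefore follow from a closed system with a nonnegative kernel.

For inhomogeneous terms independent of $\eta$, we have $\Gamma_2=G_2(\rho,Y)$, and this system reads

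$$
\begin{aligned}
(\partial_Y-\partial_\sigma)\Gamma&=\int_\rho^\sigma d\sigma'\,a\,\big[\Gamma(\rho,\sigma')+2G_2(\rho)+3G(\sigma')+2G_2(\sigma')\big],\\
\partial_YG_2&=2\int_{R(Y)}^\rho d\sigma'\,a\,(G+2G_2).
\end{aligned}\tag{10}
$$

In (10), $\partial_Y$ is taken at fixed $\rho$ and $\sigma$.

**Lemma 1.** *For every large $r$, the system (10) with $R\equiv r$ has a nonnegative solution $\Gamma=e^{\omega Y}\Gamma_r(\rho,\sigma)$, $G_2=e^{\omega Y}u_r(\rho)$ with the following properties.*

*(a) The exponent $\omega=\omega(r)$ decreases with $r$, and*

$$\omega(r)=\kappa\sqrt{b/r}\,\Big[1-\tfrac12\zeta(\chi br)^{-1/3}\Big]+O(1/r).\tag{11}$$

*(b) $u_r$ is increasing and $u_r(r)=0$. If $r'>r$, then $u_{r'}/u_r$ is nondecreasing on $(r',\infty)$.*

*(c) $c\,\sigma^{-1}u_r(\sigma+1)\le\Gamma_r(\rho,\sigma)\le C\sigma\,u_r(\sigma+1)$.*

*(d) $u_r(\sigma)/u_r(r+1)\le\exp(C\sqrt r\ln\sigma)$. The ratio is at most $Cr$ if $\sigma\le r+\sqrt r$.*

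**Proof.** *Construction.* Fix a small $\omega$ and put $\tau=\kappa^2b/\omega^2$. Define $\theta$ on $\rho\ge\tau/2$, and $m$ on $\rho\ge\tau$, by iterating from zero the equations

$$
\begin{aligned}
\theta(\rho)&=\int_0^\infty ds\,e^{-\omega s}\,\big[1+a\theta^2\big](\rho+s),\\
m(\rho)&=\int_0^\infty ds\,e^{-\omega s}\,\big[a\theta(6\omega\theta-4)+8a\theta m+2am^2/\omega\big](\rho+s).
\end{aligned}\tag{12}
$$

The iterates increase. Since $a$ is decreasing, they are bounded by the smaller constant solutions $\bar\theta,\bar m$ for the coupling frozen at $a(\rho)$. Explicitly,

$$\bar\theta=\frac{\omega-\sqrt{\omega^2-4a}}{2a},\qquad 4a\bar\theta+\frac{2a\bar m}\omega=\frac\omega2-\sqrt{-W_0},$$

where

$$W_0=4a\sqrt{1-4a/\omega^2}-\omega^2/4 .$$

For $\rho\ge\tau/2$ we have $a/\omega^2<0.15$, so $1\le\omega\theta\le2$ and $4a\theta<\omega$. For $\rho\ge\tau$ we have $W_0\le0$ and $8a\bar\theta<\omega$, so $\bar m$ is real and positive.

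Differentiating (12) gives $\theta'=\omega\theta-1-a\theta^2$. It also shows that $m=k/u$ for a solution of

$$u'=4a\theta\,u+\frac{2a}\omega k,\qquad k'=(\omega-4a\theta)k-a\theta(6\omega\theta-4)u,\tag{13}$$

which we take positive on $\rho\ge\tau$. There it obeys

$$u'/u\le\omega/2-\sqrt{-W_0}\le8a/\omega.\tag{14}$$

At constant coupling, the middle expression is the resummed anomalous dimension of Ref. 6.

Continue $(u,k)$ to the left, and let $r$ be the largest zero of $u$. We locate it below. By (13), $k>0$ and $u'>0$ on $[r,\infty)$. Define $P(\rho,\sigma)$ and $\Gamma_r$ by

$$\partial_\sigma P=a\big[\theta P+4k+(6\omega\theta-4)u\big](\sigma),\qquad P(\rho,\rho)=2\omega u(\rho),$$

$$\Gamma_r(\rho,\sigma)=k(\sigma)+\theta(\sigma)P(\rho,\sigma)-2u(\rho).$$

On the diagonal, $G_r=k+(2\omega\theta-2)u$. The first equation of (13) thus becomes $\omega u'=2a(G_r+2u)$, which is the second equation of (10).

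Direct differentiation gives

$$(\omega-\partial_\sigma)\Gamma_r=P-2\omega u(\rho),\qquad \partial_\sigma P=a\big[\Gamma_r+2u(\rho)+3G_r(\sigma)+2u(\sigma)\big].$$

Together these are the first equation of (10).

*Location of the zero.* Eliminating $k$ from (13) gives

$$(u'/a)'-\omega u'/a+4(1-2a\theta/\omega)u=0.$$

The substitution $u=\rho^{-1/2}e^{\omega\rho/2}\phi$ turns this into $\phi''+W\phi=0$, with

$$W=W_0+\frac{8a^2}\omega(\bar\theta-\theta)+\frac\omega{2\rho}+\frac1{4\rho^2}.$$

The bounded function $d=\bar\theta-\theta$ satisfies $d'=\bar\theta'+[\omega-a(\theta+\bar\theta)]d$. The bracket is at least $c\omega$, and $\bar\theta'=O(1/\omega\tau)$, so $d=O(1)$. Thus $W=W_0+O(\tau^{-3/2})$.

Now $W_0(\tau)=0$, $W_0'(\tau)=-\chi b/\tau^2$ and $W_0''=O(\tau^{-3})$. With $\ell^3=\tau^2/(\chi b)$, it follows that

$$W=-\ell^{-3}\big[\rho-\tau+O(\sqrt\tau)\big]\qquad\text{for }|\rho-\tau|\le\tau^{3/4}.$$

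At $\rho_+=\tau+\tau^{3/4}$ we have $\sqrt{-W_0}\ge c\tau^{-5/8}$, so (14) gives $\phi'/\phi<0$.

By Sturm comparison, $r$ lies between the corresponding zeros of two Airy solutions. Their turning points are at $\tau\pm C\sqrt\tau$, and they obey Neumann and Dirichlet conditions at $\rho_+$. Each is of the form ${\rm Ai}+\beta\,{\rm Bi}$ with $|\beta|\le\exp(-c\tau^{1/8})$. Therefore

$$r=\tau-\zeta\ell+O(\sqrt\tau),$$

and inversion gives (11). This type of Airy condition is familiar from unpolarized evolution with a running coupling.$^{12,14}$

*Monotonicity.* Rescale $s\to s/\omega$ in the first equation of (12). Each iterate of $\omega\theta$ is then built from factors $b/(\omega^2\rho+\omega s)$ with $s\ge0$, so it decreases with $\omega$.

Hence $\theta$ and $m$ also decrease with $\omega$. For $m$ this extends to the left of $\tau$ by comparison in its Riccati equation. It follows that $u'/u=4a\theta+2am/\omega$ decreases with $\omega$, and that $r(\omega)$ is nonincreasing.

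The zero is simple, and the solutions of (12) depend continuously on $\omega$. So $r(\omega)$ is continuous and takes every large value. This proves (a) and (b).

*Bounds.* The function $P$ increases with $\sigma$, and

$$\partial_\sigma(P-2\omega u)=a\theta(P-2\omega u)-4au .$$

Thus $2\omega u(\rho)\le P\le2\omega u(\sigma)$, which gives

$$k(\sigma)\le\Gamma_r\le k(\sigma)+4u(\sigma).$$

Integrating $(e^{-\omega\rho}k)'\le-e^{-\omega\rho}\,2au/\omega$ over $[\sigma,\sigma+2]$ gives $k(\sigma)\ge c\,u(\sigma+1)/\sigma$. The inequalities $k'\ge-u$ and $u'\ge2ak/\omega$ on $[\sigma,\sigma+1]$ give $k(\sigma)\le C\sigma u(\sigma+1)$. This proves (c).

All coefficients in (13) are $O(\omega)$, so

$$u(\sigma)\le k(r)\,e^{C\omega(\sigma-r)}\le Cr\,u(r+1)\,e^{C\omega(\sigma-r)} .$$

Using this up to $\sigma=\tau$, and (14) beyond it, proves (d). ∎

### Unsaturated Dipoles

Define $\Phi(Y)=\int_{Y_0}^Y\omega(R(y))\,dy$ for a large fixed $Y_0$, and set $\Phi=0$ for $Y<Y_0$.

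**Lemma 2.** *Let $\eta_m$ be large. For $\rho\ge R(Y)$ and $\rho+Y\le\eta_m$,*

$$|G|+|G_2|\le\exp\big[\Phi(Y)+CR(Y)^{3/4}\ln\eta_m\big].$$

*Under the hypothesis of Theorem 2(ii), $G,G_2\ge0$ in this region. If in addition $Y$ is large and $\rho\ge2R(Y)$, then*

$$G_2\ge\exp\big[\Phi(Y)-CR(Y)^{3/4}\ln\eta_m\big].$$

**Proof.** The region $\eta\le\eta_m$ is closed under the evolution, and the kernel is nonnegative. For the upper bound we may therefore replace both inhomogeneous terms by the constant $\eta_m^C$. For the lower bound we may replace them by a positive constant at large $\rho$ and by zero elsewhere. In both cases (10) applies.

Started at any value of $Y$, the system (10) is again a Volterra system with a nonnegative kernel. The solution of Lemma 1 is a supersolution while $R\ge r$. Extended by zero to $\rho<r$, it is a subsolution while $R\le r$.

Let $r_n=n^{4/3}$, and define $Y_n$ by $R(Y_n)=r_n$ for large $n$. Reaching $Y$ takes $O(R^{3/4})$ steps.

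*Upper bound.* On $[Y_n,Y_{n+1}]$ use the solution with $r=r_{n-1}$, normalized by $u_r(r+1)=1$.

Up to the first of these times, the solution of (10) is at most $\eta_m^C$, because its kernel has norm $O(\ln\eta_m)$. The first profile is at least $\eta_m^{-C}$ for $\rho\ge r+1$, so the comparison can be started.

At $Y_{n+1}$ we change from $r=r_{n-1}$ to $r'=r_n$. Only $\rho\ge r_{n+1}\ge r'+1$ remains unsaturated. There (b) and (d) give

$$u_r\le u_r(r'+1)\,u_{r'}\le Cr\,u_{r'} ,$$

and (c) then gives $\Gamma_r\le\eta_m^C\Gamma_{r'}$. Each change costs a factor $\eta_m^C$. By (c) and (d), the last profile is at most $\exp(C\sqrt R\ln\eta_m)$.

*Lower bound.* On $[Y_n,Y_{n+1}]$ use $r=r_{n+1}$, normalized by $u_r(\eta_m+1)=1$. The first profile is at most $\eta_m^C$, and it is supported where the solution exceeds a positive constant.

For $r'>r$, (b) and (c) give $u_{r'}\le u_r$ and $\Gamma_{r'}\le\eta_m^C\Gamma_r$ on $\sigma\le\eta_m$. Each change again costs $\eta_m^C$. By (d), the last profile satisfies $u_r(\rho)\ge\exp(-C\sqrt R\ln\eta_m)$ for $\rho\ge r+1$.

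*The exponent.* In both cases the accumulated exponent differs from $\Phi(Y)$ by at most

$$C+\sum_n\big[\omega(r_{n-1})-\omega(r_{n+1})\big](Y_{n+1}-Y_n).$$

By (5), $Y_{n+1}-Y_n\le Cn^{5/3}$, and by (11), $\omega(r_n)\le Cn^{-2/3}$. Summation by parts bounds the sum by a constant times the number of steps. ∎

### Saturated Dipoles

The integral (3) includes saturated dipoles, for which the kernel changes sign. The combination $H=\Gamma+2\Gamma_2$ equals $G+2G_2$ on the diagonal, and by (2) it satisfies

$$H=G^{(0)}+2G_2^{(0)}+F+I[a(2S-1)H],\qquad F=2B+I[aS_\rho(3G+2G_2)].\tag{15}$$

Let $Y_\rho$ be the value of $Y$ at which the dipole $\rho$ saturates, with $Y_\rho=0$ if it is saturated from the start. The source $F$ involves only unsaturated amplitudes with $Y'\le Y_\rho$ and $\eta'\le\rho+Y_\rho$.

Write $H=H_0+H_1$, where $H_0$ is generated by $G^{(0)}+2G_2^{(0)}$ and $H_1$ by $F$. Put

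$$\Psi(Y)=2\int_0^Y\sqrt{a(R(y))}\,dy .$$

Since $\kappa>3$, (11) gives $(\Phi-\Psi)'\ge\sqrt{a(R)}$ for large $Y$.

**Lemma 3.** *At a saturated point $(\rho,Y')$ in the domain of (3), with $\sigma=\rho$,*

$$|H_0|\le e^{\Psi(Y)+O(Y^{1/4})},\qquad |H_1|\le e^{\Phi(Y_\rho)+\Psi(Y')-\Psi(Y_\rho)+O(Y^{3/8}\ln Y)}.$$

*Moreover, $|G_2(L,Y)|\le e^{O(Y^{1/4})}$ for fixed $L$.*

**Proof.** Use (8) with $V=a(2S-1)$, $M=a$ and $w=1$, so that $V+M=2aS$.

A slice of constant $t$ meets the front at $Y=y(t)$, where $2y+R(y)=t$. On this slice, $S$ is nonzero only for $\sigma\ge R(y)$. Hence

$$(\sqrt E)'\le\sqrt{a(R(y))}\,\sqrt E+\|f\|_2,\qquad \int\sqrt{a(R(y))}\,dt=\Psi(y)+O(\sqrt R).$$

We also have $U(\rho)^2\le tE$. At the point considered, $y(t)\le Y'$.

For $U=H_0-G^{(0)}-2G_2^{(0)}$ the source is polynomially bounded. This gives the first estimate.

For $U=H_1-2B$ the source is

$$f=2a(2S-1)B+aS_\rho(3G+2G_2).$$

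On the slice $t$, the evolution variable is at most $y+R(y)/2$, and $\Phi(y+R(y)/2)\le\Phi(y)+C\sqrt{R(y)}$. Lemma 2 therefore gives

$$|f|\le\exp\big[\Phi(\min(y,Y_\rho))+O(Y^{3/8}\ln Y)\big].$$

The subsequent growth factor is $\exp[\Psi(Y')-\Psi(y)+O(\sqrt R)]$. Since $\Phi-\Psi$ is eventually increasing, the product is largest at $y=Y_\rho$, up to a constant. This gives the second estimate.

For the last estimate take $\rho=L$. Then $B$ is constant for $Y>Y_L$, so $U=\Gamma_2-G_2^{(0)}-B$ has a polynomially bounded source. Use (8) with $w=1$ and $M=-V=a(1-S)$.

Besides the source term, only the motion of the front $\sigma_t=R(y(t))$ contributes to $E'$. Its contribution is $a(\sigma_t)\,\sigma_t'\,U(\sigma_t)^2$. For large $t$, an interval $J$ of length $a(\sigma_t)^{-1/2}$ fits behind the front, and

$$U(\sigma_t)^2\le|J|^{-1}\int_JU^2+2\int_J|UU_\sigma|\le2a(\sigma_t)^{-1/2}E .$$

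Thus $\sqrt E$ is at most a polynomial times $\exp\int\sqrt{a(\sigma_t)}\,d\sigma_t\le\exp(2\sqrt{bR})$. ∎

Roa found the rate $2\sqrt a$ for $G$, and the absence of growth for $G_2$, inside the saturation region at fixed coupling.$^{11}$ Lemma 3 gives the corresponding bounds for a running coupling. It remains to exclude cancellations from dipoles that have only just saturated.

**Lemma 4.** *Assume the hypothesis of Theorem 2(ii). Let $\rho$ be large, and put $D=R(Y')-\rho>0$. If $a(\rho)D^2\le1/4$, then $H_1(\rho,\rho,Y')>0$.*

**Proof.** Use coordinates $(\eta,y)$, with $y$ the evolution variable and $\eta\le\rho+Y'$. Write $a_0=a(\rho)$.

We have $\partial_\eta F\ge0$ everywhere, and $\partial_yF=0$ for $y>Y_\rho$. For $0<y\le Y_\rho$ the kernel is positive, so $H_1\ge F>0$. For $y>Y_\rho$ the kernel is negative only in the layer $\rho\le\sigma<R(y)$, whose width is at most $D$.

For $\eta\ge\rho+Y_\rho$, let $h(\eta)$ be the value of $H_1$ where the line of constant $\eta$ crosses the front. Suppose that, up to some value of $\eta$, both of the following hold:

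- $H_1>0$ for $y>0$;
- $h(\eta')\le2h(\eta)$ whenever $\eta-D\le\eta'\le\eta$ and $h(\eta')$ is defined.

Both hold initially. In the layer,

$$\partial_yH_1=-\int_{\rho+y}^\eta aH_1\,d\eta'\le0,$$

so $H_1(\eta,y)\le h(\eta)$ there. The integral extends over a length at most $D$, and thus $\partial_yH_1\ge-2a_0D\,h(\eta)$. Throughout the layer, therefore,

$$H_1\ge(1-2a_0D^2)\,h\ge h/2 .$$

On and outside the front, the past of a line of constant $\eta$ is unsaturated, so

$$\partial_\eta H_1=\partial_\eta F+\int_0^yaH_1\,dy'\ge0.$$

Outside the layer, $H_1$ is therefore at least its value on the front at the same $y$.

Along the front $0<dy/d\eta\le1$, and hence $h'\ge-2a_0Dh$. It follows that $h>0$, and that

$$h(\eta')\le e^{2a_0D^2}h(\eta)\le e^{1/2}h(\eta)<2h(\eta).$$

Both assumptions are recovered with strict inequalities. By continuity they hold up to $\eta=\rho+Y'$. ∎

## Phenomenology

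We now assemble the integral (3) and complete the **proof of Theorem 2**. The bound on $\Delta G$ is contained in Lemma 3. For $\Delta\Sigma$, take $\eta_m=2Y$ and write $\mathcal E=CY^{3/8}\ln Y$.

- *Unsaturated dipoles.* By Lemma 2 they contribute at most $e^{\Phi(Y)+\mathcal E}$ to the double integral. In case (ii) their contribution is positive. The unit square at $\rho=2R(Y)$, $Y'=Y-3R(Y)$ alone gives at least $e^{\Phi(Y)-\mathcal E}$.

- *The $H_0$ part of saturated dipoles.* It contributes at most $e^{\Psi(Y)+O(Y^{1/4})}$. This is negligible, since $\Psi/\Phi\to2/\kappa<1$.

- *The $H_1$ part.* By Lemma 3 it contributes at most $e^{\Phi(Y)+\mathcal E}$. Thus $\ln|\Delta\Sigma|\le\Phi+\mathcal E$ for all inhomogeneous terms.

- *Dipoles far behind the front.* If $R(Y')-\rho>\frac12\sqrt{\rho/b}$, then (5) gives
$$(\Phi-\Psi)(Y')-(\Phi-\Psi)(Y_\rho)\ge c\int_\rho^{R(Y')}\!\sqrt r\,dr-C\ge cR(Y')-C .$$
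The function $\Phi-cR$ is eventually increasing. The $H_1$ part of these dipoles therefore contributes at most $e^{\Phi(Y)-cR(Y)+\mathcal E}$. This is negligible compared with $e^{\Phi-\mathcal E}$, because $\mathcal E=o(R)$.

- *The remaining saturated dipoles.* In case (ii), those with large $\rho$ have $H_1>0$ by Lemma 4. Those with bounded $\rho$ have bounded $Y'$ and contribute $O(1)$.

In case (ii) the double integral is therefore positive, and

$$\ln|\Delta\Sigma|=\int_{Y_0}^Y\omega(R(y))\,dy+O(Y^{3/8}\ln Y).\tag{16}$$

Inserting (5) and (11) gives $\Phi=c_1Y^{3/4}-c_2Y^{7/12}+O(Y^{1/2})$, with the constants (6). ∎

For $v=4.88$, the constants are $(c_1,c_2)\approx(2.0,\,1.8)$ at $b=6/11$. They are $(2.1,\,1.7)$ at $b=2/3$, the value for three colors and three flavors. Table I compares the results with earlier work.

**Table I: Growth of $\Delta\Sigma$ and convergence of its first moment**

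| Coupling | Saturation | Growth of $\ln\lvert\Delta\Sigma\rvert$ | First moment finite | Source |
|---|---|---|---|---|
| fixed | none | $3.66\sqrt a\,Y$ | $\alpha_s<0.156$ | Ref. 6 |
| fixed | $Q_s^2\propto x^{-0.25}$ | $3.18\sqrt a\,Y$ | $\alpha_s<0.21$ | Ref. 11 |
| running | none | linear in $Y$, cutoff dependent | numerically, for the cutoff used | Refs. 7, 8 |
| running | general $S$ | at most $o(Y)$ | always | Theorem 1 |
| running | sharp front | $c_1Y^{3/4}-c_2Y^{7/12}+O(Y^{1/2})$ | always | Theorem 2 |

We draw the following conclusions.

(1) Within these equations, $\langle\Delta\Sigma\rangle$, $\langle\Delta G\rangle$ and $\langle g_1\rangle$ converge absolutely at small $x$, for any infrared cutoff above the Landau pole. The orbital term defined by (1) is then finite as well.

(2) The unmeasured part of the moments is controlled. With $Y=\ln(1/x_{\min})$, Theorem 2 gives

$$\Big|\int_0^{x_{\min}}\!\Delta\Sigma\,dx\Big|\le x_{\min}\,e^{c_1Y^{3/4}-c_2Y^{7/12}+O(Y^{1/2})},\qquad
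\Big|\int_0^{x_{\min}}\!\Delta G\,dx\Big|\le x_{\min}\,e^{O(Y^{1/4})}.$$

In case (ii) the first bound is attained. The small-$x$ part of the anomaly term $N_f\alpha_s\langle\Delta G\rangle/2\pi$ is then asymptotically negligible compared with that of the quark term.

(3) Both effects are needed to remove the power. Without saturation, any solution of Lemma 1 with $r\ge\rho_0$ is a subsolution, so positive inputs grow as a positive power of $1/x$. At fixed coupling a power also survives.$^{11}$

(4) The constants $c_1$ and $c_2$ do not depend on $Q^2$, on the cutoff, or on the choice of positive input. By (16), the growth is governed by the coupling at the saturation scale. Inputs that grow with a leading coefficient smaller than $c_1$ form a proper linear subspace.

(5) The results have a limited scope. Equation (2) is a large-$N_c$ equation for a transversely homogeneous target. It omits single logarithms and the quark emissions present at large $N_c$ and $N_f$.$^{15}$ Theorem 1 allows a smooth $S$, but Theorem 2 is proved only for a sharp front. Power counting suggests that single logarithms first enter at $\int\alpha_s(Q_s^2)\,dY=O(Y^{1/2})$, but we have not proved this.

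## Possible Experiments

The expansion (7) is asymptotic. Its first two terms are comparable at accessible $x$, so it should not be fitted directly to data. It does indicate which measurements control the extrapolation.

*Polarized deep-inelastic scattering.* Measurements of $g_1$ down to $x\sim10^{-4}$ at the Electron-Ion Collider would constrain the inhomogeneous terms in (2). These fix the sign and normalization of the tail, which present data leave open.$^{8}$

*Unpolarized scattering.* The exponent in (16) is determined by $Q_s(x)$. Unpolarized and diffractive measurements of the saturation scale therefore bear directly on the spin sum rule.

A joint analysis of both kinds of data with (2) would give first moments whose convergence is guaranteed by Theorem 1.
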